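\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\def\Gl{\operatorname{GL}}
\def\rk{\operatorname{rank}}

\begin{document}

\title{On two commuting nilpotent matrices and a vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\DD(\lambda)$ be the Jordan type of a generic nilpotent matrix commuting with a nilpotent matrix of Jordan type $\lambda$. Ko\v sir and Oblak proved that the parts of $\DD(\lambda)$ differ by at least two and that $\DD$ is idempotent. We give a short proof, valid in every characteristic. It rests on counting in two ways the dimension of the variety of triples $(A,B,v)$, where $A$ and $B$ are commuting nilpotent matrices and $Bv=0$. The same count also recovers the Box Theorem of Irving, Ko\v sir and Mastnak on the fibres of $\DD$.
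\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of any characteristic, let $V=F^n$, and let $\cN$ be the variety of nilpotent $n\times n$ matrices over $F$. For a partition $\lambda$ of $n$, the matrices of Jordan type $\lambda$ form a $\Gl_n(F)$-orbit $\OO_\lambda\subset\cN$. For $B\in\OO_\lambda$ we write $\cC_B$ for the space of all matrices commuting with $B$, and we put $\cN_B=\cC_B\cap\cN$. The variety $\cN_B$ is irreducible (Basili \cite[Lem.~2.3]{Bas03}), so exactly one orbit meets it in a dense subset. This orbit is denoted by $\OO_{\DD(\lambda)}$. A partition $\mu$ with $\DD(\mu)=\mu$ is called \emph{stable}.

Basili and Iarrobino asked whether $\DD(\lambda)$ is always stable, and Panyushev \cite[Problem~2]{Pan} raised the same question for simple Lie algebras. For matrices it was settled by Ko\v sir and Oblak \cite{KO}. They showed that $B$ and a generic $A\in\cN_B$ generate a Gorenstein algebra. They then applied Macaulay's theorem on Hilbert functions of complete intersections, together with a theorem of Basili and Iarrobino \cite{BI} that expresses $\DD(\lambda)$ through Hilbert functions. The latter assumes that the characteristic is $0$ or larger than $n$ (see also \cite{Kha}). Later, Basili \cite{Bas17} proved Oblak's recursive rule for $\DD(\lambda)$. Irving, Ko\v sir and Mastnak \cite{IKM} computed $\DD(\lambda)$ from the Burge correspondence and Shayman's description of invariant subspaces, and so obtained the theorem in all characteristics. We refer to \cite{Kos} for a recent survey.

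We give a proof that uses neither commutative algebras nor a computation of $\DD(\lambda)$. The idea is to add to the commuting pair $(A,B)$ a vector $v\in\ker B$. Requiring $A\in\cC_B$ to be nilpotent costs at most $\dim\ker B$ dimensions, and the choice of $v$ gives them back. So the triples with $A$ generic depend on at least $n^2$ parameters. If $A$ has two Jordan blocks whose sizes differ by at most one, then choosing $(A,v)$ first and $B$ afterwards gives fewer than $n^2$ parameters. The full proof is in Sections \ref{sec2} and \ref{sec3}. Beyond the definition of $\DD$, it needs only the Jordan form and basic dimension theory. In the last section, which is not needed for the main theorem, we read off the fibres of $\DD$ from the same count.

Several ingredients are borrowed. Counting dimensions orbit by orbit, with the distinguished orbits giving the largest pieces, is the method of Baranovsky \cite{Bar} and Premet \cite{Pre} for nilpotent commuting varieties; see \cite{BB,BE} for parabolic versions. The orbits of pairs $(A,v)$ were classified by Achar and Henderson \cite{AH} and Travkin \cite{Tra}, and in essence already by the theory of height sequences in abelian groups \cite{Kap}. Lemma \ref{stable} is due to Basili and Iarrobino \cite[Thm.~1.12]{BI} and Panyushev \cite[Thm.~2.1]{Pan}, and our proof of it uses an explicit form of the grading that Panyushev works with. We prove everything we need from these sources. What appears to be new is the comparison of the two counts and its application to $\DD$.

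\section{The generic orbit carries a distinguished pair}\label{sec2}

In this section we compare two decompositions of the variety
$$Z=\{(A,B,v)\in\cN\times\cN\times V;\ AB=BA,\ Bv=0\}.$$
The group $\Gl_n(F)$ acts on $Z$ by $g\cdot(A,B,v)=(gAg^{-1},gBg^{-1},gv)$, and it acts likewise on pairs $(A,v)\in\cN\times V$. Varieties are allowed to be reducible. We use three standard facts.
\begin{itemize}
\item The dimension of an orbit is $n^2$ minus the dimension of the stabilizer.
\item If all fibres of a surjective morphism $X\to Y$ have dimension $d$, then $\dim X=\dim Y+d$.
\item A nonempty subset of $F^m$ defined by $l$ polynomial equations has dimension at least $m-l$.
\end{itemize}

We first choose $B$, and then $A$ and $v$.

\begin{Lemma}\label{lower}
For every partition $\lambda$ of $n$, the triples $(A,B,v)\in Z$ with $B\in\OO_\lambda$ and $A\in\OO_{\DD(\lambda)}$ form a variety of dimension at least $n^2$.
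\end{Lemma}

\begin{proof}
Let $B\in\OO_\lambda$ and $l=\dim\ker B$. Every eigenspace of a matrix $A\in\cC_B$ is invariant under the nilpotent matrix $B$, so it contains a nonzero vector of $\ker B$. Hence $A$ is nilpotent if and only if its restriction to $\ker B$ is nilpotent. Thus $\cN_B$ is defined in $\cC_B$ by $l$ equations, the vanishing of the non-leading coefficients of the characteristic polynomial of this restriction. It follows that $\dim\cN_B\ge\dim\cC_B-l$.

Now project our variety onto $\OO_\lambda$, which has dimension $n^2-\dim\cC_B$. The fibre over $B$ is $(\OO_{\DD(\lambda)}\cap\cN_B)\times\ker B$. By the definition of $\DD$ its dimension is $\dim\cN_B+l\ge\dim\cC_B$.
\end{proof}

Next we choose $A$ and $v$, and then $B$. For $(A,v)\in\cN\times V$ consider the vector space
$$\cS(A,v)=\{C\in\cC_A;\ Cv=0\}.$$
We call the pair $(A,v)$, and also its orbit, \emph{distinguished} if every element of $\cS(A,v)$ is nilpotent. For an orbit $\Omega\subset\cN\times V$, let $Z_\Omega$ be the set of triples $(A,B,v)\in Z$ with $(A,v)\in\Omega$.

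\begin{Lemma}\label{upper}
We have $\dim Z_\Omega\le n^2$, with equality if and only if $\Omega$ is distinguished.
\end{Lemma}

\begin{proof}
Let $(A,v)\in\Omega$ and $\cS=\cS(A,v)$. The stabilizer of $(A,v)$ consists of the invertible matrices in $I+\cS$. They form a nonempty open subset of $I+\cS$, so $\dim\Omega=n^2-\dim\cS$. The fibre of $Z_\Omega\to\Omega$ over $(A,v)$ is $\cS\cap\cN$. This is a closed subset of the vector space $\cS$, so its dimension is less than $\dim\cS$ unless it is all of $\cS$.
\end{proof}

To see which pairs can be distinguished, let $A$ have Jordan type $\mu=(\mu_1,\ldots,\mu_r)$, where $\mu_1\ge\cdots\ge\mu_r\ge1$. Choose a Jordan basis
$$\{A^je_i;\ 1\le i\le r,\ 0\le j<\mu_i\},\qquad A^{\mu_i}e_i=0.$$
An element of $\cC_A$ is determined by the images of the vectors $e_p$, and the image of $e_p$ may be any vector in $\ker A^{\mu_p}$. Therefore $\cC_A$ is spanned by the matrices $T_{p,q,s}\in\cC_A$ given by
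\begin{equation}\label{T}
e_p\mapsto A^se_q,\quad e_i\mapsto0\ \text{ for } i\ne p,\qquad\text{where } s\ge0\text{ and } s\ge\mu_q-\mu_p.
\end{equation}
In particular, $P_q=T_{q,q,0}$ is the projection onto the $q$-th Jordan block.

Let $v\in V$. We can write $P_iv=A^{a_i}u_i(A)e_i$, where $0\le a_i\le\mu_i$ and $u_i$ is a polynomial with $u_i(0)\ne0$. Replacing each $e_i$ by $u_i(A)e_i$, we get a Jordan basis in which
\begin{equation}\label{normal}
v=A^{a_1}e_1+\cdots+A^{a_r}e_r,\qquad 0\le a_i\le\mu_i.
\end{equation}
In particular, \emph{there are only finitely many orbits in $\cN\times V$}. We put $b_i=\mu_i-a_i$.

\begin{Lemma}\label{gaps}
If the pair $(A,v)$ in \eqref{normal} is distinguished, then $a_1>\cdots>a_r$ and $b_1>\cdots>b_r$. Consequently, the parts of $\mu$ differ by at least $2$.
\end{Lemma}

\begin{proof}
Suppose that $a_p\le a_q$ and $b_p\ge b_q$ for some $p\ne q$. Then $s=a_q-a_p$ satisfies both inequalities in \eqref{T}, and $T_{p,q,s}v=A^{a_q}e_q=P_qv$. So $P_q-T_{p,q,s}$ lies in $\cS(A,v)$. This matrix fixes $e_q$, so it is not nilpotent, a contradiction.

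Hence, for all $p\ne q$, the integers $a_p-a_q$ and $b_p-b_q$ are nonzero and have the same sign. Their sum is $\mu_p-\mu_q$. For $p<q$ the sum is nonnegative, so both are positive and $\mu_p-\mu_q\ge2$.
\end{proof}

\begin{Example}
Let $\mu=(2,1)$ and $v=Ae_1+e_2$. The matrix in $\cC_A$ with $e_1\mapsto e_1$ and $e_2\mapsto-Ae_1$ annihilates $v$, so $(A,v)$ is not distinguished. For $\mu=(3,1)$ no such matrix exists, because $Ae_1\notin\ker A$.
\end{Example}

Comparing the two counts gives the main result of this section.

\begin{Proposition}\label{main}
For every partition $\lambda$ of $n$ there is a distinguished pair $(A,v)$ with $A\in\OO_{\DD(\lambda)}$.
\end{Proposition}

\begin{proof}
The variety in Lemma \ref{lower} is covered by the finitely many sets $Z_\Omega$ for which $\Omega\subset\OO_{\DD(\lambda)}\times V$. So one of them has dimension at least $n^2$, and the corresponding orbit is distinguished by Lemma \ref{upper}.
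\end{proof}

\section{The partition $\DD(\lambda)$ is stable}\label{sec3}

One more step is needed, the known stability criterion \cite{BI,Pan}. We keep the notation of \eqref{T}.

\begin{Lemma}\label{stable}
If the parts of $\mu$ differ by at least $2$, then $\DD(\mu)=\mu$.
\end{Lemma}

\begin{proof}
Let $A\in\OO_\mu$. Give the basis vector $A^je_i$ the weight $2j-\mu_i$, and let $W_t$ be the span of the basis vectors of weight at least $t$. The matrix $T_{p,q,s}$ sends each basis vector either to zero or to a basis vector whose weight is larger by $2s+\mu_p-\mu_q$. By the inequalities in \eqref{T}, this number is at least $|\mu_p-\mu_q|$. So it is at least $2$, unless $p=q$ and $s=0$. Every $C\in\cC_A$ therefore has the form
\begin{equation}\label{triangular}
C=c_1P_1+\cdots+c_rP_r+C',\qquad C'W_t\subset W_{t+2}\ \text{ for all } t,
\end{equation}
where $C'$ is a linear combination of the $T_{p,q,s}$ other than the projections. If we order the basis by weight, then $C$ is triangular with diagonal entries $c_i$. So $C$ is nilpotent if and only if all $c_i$ are zero.

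Let $C\in\cN_A$ and $k\ge1$. Then $C^kW_{-k}\subset W_k$, and so
$$\dim\ker C^k\ \ge\ \dim W_{-k}-\dim W_k\ =\ \sum_{i=1}^r\min(k,\mu_i)\ =\ \dim\ker A^k.$$
For the first equality, note that the basis vector $A^je_i$ has weight in $[-k,k)$ exactly when $j$ lies in both $[0,\mu_i)$ and $[\frac{\mu_i-k}2,\frac{\mu_i+k}2)$. These intervals have the same midpoint and have lengths $\mu_i$ and $k$, so they share $\min(k,\mu_i)$ integers.

Thus $\rk C^k\le\rk A^k$ for all $C\in\cN_A$ and all $k$. The ranks of the powers determine the Jordan type, so $\OO_\mu\cap\cN_A$ is defined in $\cN_A$ by the open conditions $\rk C^k\ge\rk A^k$, $1\le k\le n$. This open set contains $A$, so it meets the dense set $\OO_{\DD(\mu)}\cap\cN_A$. Hence $\DD(\mu)=\mu$.
\end{proof}

We can now prove the theorem of Ko\v sir and Oblak \cite{KO}.

\begin{Theorem}\label{thm}
Let $F$ be an algebraically closed field of any characteristic. For every partition $\lambda$, the parts of $\DD(\lambda)$ differ by at least $2$, and $\DD(\DD(\lambda))=\DD(\lambda)$.
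\end{Theorem}

\begin{proof}
The first claim follows from Proposition \ref{main} and Lemma \ref{gaps}. The second follows by applying Lemma \ref{stable} to $\mu=\DD(\lambda)$.
\end{proof}

\section{Description of the fibres of $\DD$}

Our two decompositions of $Z$ also give the following result. It was conjectured by Iarrobino, Khatami, Van Steirteghem and Zhao \cite[Conj.~4.11]{IKVZ} and proved by Irving, Ko\v sir and Mastnak \cite{IKM}. Their proof also lists the partitions in a fibre explicitly, which ours does not.

\begin{Theorem}\label{box}
Suppose that the parts of $\mu=(\mu_1,\ldots,\mu_r)$ differ by at least $2$. Then $\DD^{-1}(\mu)$ is in bijection with the set of integer sequences $(i_1,\ldots,i_r)$ such that
$$1\le i_j\le\mu_j-\mu_{j+1}-1\ \text{ for } j<r,\qquad 1\le i_r\le\mu_r,$$
in such a way that the partition corresponding to $(i_1,\ldots,i_r)$ has $i_1+\cdots+i_r$ parts.
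\end{Theorem}

\begin{proof}
We first list the distinguished orbits in $\OO_\mu\times V$. If the pair in \eqref{normal} is distinguished, then $P_rv\ne0$, and together with Lemma \ref{gaps} this gives
\begin{equation}\label{strict}
a_1>\cdots>a_r\ge0,\qquad b_1>\cdots>b_r>0.
\end{equation}
Conversely, assume \eqref{strict}. If $T_{p,q,s}$ is not one of the projections $P_q$, then $a_p+s>a_q$. This is clear for $p\le q$, and for $p>q$ we have $a_p+s\ge a_q+b_q-b_p$. Since $T_{p,q,s}v=A^{a_p+s}e_q$, for $C$ as in \eqref{triangular} we get
$$P_qCv\in c_qA^{a_q}e_q+A^{a_q+1}V.$$
If $Cv=0$, then all $c_q$ vanish and $C$ is nilpotent. So $(A,v)$ is distinguished. The same formula shows that $a_q$ is the largest $a$ with $P_q\cC_Av\subset A^aV$, so different sequences \eqref{strict} give different orbits. If we put $i_j=b_j-b_{j+1}$, with $b_{r+1}=0$, then \eqref{strict} becomes the system of inequalities in the theorem, and $i_1+\cdots+i_r=b_1$.

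Now let $Z_\lambda$ be the set of triples in $Z$ with $B\in\OO_\lambda$. It is irreducible, being an image of $\Gl_n(F)\times\cN_B\times\ker B$. By Lemmas \ref{lower} and \ref{upper} it has dimension $n^2$. The sets $Z_\lambda$ are locally closed and form a partition of $Z$, so their closures are the distinct irreducible components of $Z$. The sets $Z_\Omega$ are also locally closed and form a partition of $Z$. For distinguished $\Omega$ the set $Z_\Omega$ has dimension $n^2$ and is irreducible, being an image of $\Gl_n(F)\times\cS(A,v)$. The other sets $Z_\Omega$ have smaller dimension. Therefore the relation $\overline{Z_\lambda}=\overline{Z_\Omega}$ is a bijection between the partitions $\lambda$ of $n$ and the distinguished orbits $\Omega$.

Suppose that $\lambda$ corresponds to $\Omega$. Let $B\in\OO_\lambda$, and let $l$ be the number of parts of $\lambda$. The set $Z_\Omega$ is invariant and open in $\overline{Z_\lambda}$, so $\Omega$ contains a dense open subset of $\cN_B\times\ker B$. In particular $\Omega\subset\OO_{\DD(\lambda)}\times V$. Thus $\DD^{-1}(\mu)$ corresponds to the distinguished orbits in $\OO_\mu\times V$.

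It remains to show that $b_1=l$. For $(A,v)\in\Omega$, the number $b_1$ is the least $k$ with $A^kv=0$. On $\cN_B\times\ker B$ we have $A^lv=0$ identically, since $\dim\ker B=l$. So it suffices to find one point of $\cN_B\times\ker B$ at which the open condition $A^{l-1}v\ne0$ holds. Let $f_1,\ldots,f_l$ generate Jordan chains of $B$ of lengths $\lambda_1\ge\cdots\ge\lambda_l$. Define $A\in\cN_B$ by $Af_1=0$ and $Af_i=B^{\lambda_{i-1}-\lambda_i}f_{i-1}$ for $i>1$, and take $v=B^{\lambda_l-1}f_l$. Then $A^{l-1}v=B^{\lambda_1-1}f_1\ne0$.
\end{proof}

\begin{Example}
For $\mu=(4,1)$ the distinguished orbits are those of $v=A^2e_1+e_2$ and $v=Ae_1+e_2$, with $b_1=2$ and $b_1=3$. They correspond to the two elements $(4,1)$ and $(3,1,1)$ of $\DD^{-1}(\mu)$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AH} P.~N. Achar and A. Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. 219 (2008), 27--62.

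\bibitem{Bar} V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001), 3--8.

\bibitem{Bas03} R. Basili, \emph{On the irreducibility of commuting varieties of nilpotent matrices}, J. Algebra 268 (2003), 58--80.

\bibitem{Bas17} R. Basili, \emph{On the maximum nilpotent orbit which intersects the centralizer of a matrix}, arXiv:1710.03588.

\bibitem{BI} R. Basili and A. Iarrobino, \emph{Pairs of commuting nilpotent matrices, and Hilbert function}, J. Algebra 320 (2008), 1235--1254.

\bibitem{BB} M. Boos and M. Bulois, \emph{Parabolic conjugation and commuting varieties}, arXiv:1606.08840.

\bibitem{BE} M. Bulois and L. Evain, \emph{Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras}, arXiv:1306.4838.

\bibitem{IKVZ} A. Iarrobino, L. Khatami, B. Van Steirteghem and R. Zhao, \emph{Nilpotent matrices having a given Jordan type as maximum commuting nilpotent orbit}, Linear Algebra Appl. 546 (2018), 210--260.

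\bibitem{IKM} J. Irving, T. Ko\v sir and M. Mastnak, \emph{A proof of the Box Conjecture for commuting pairs of matrices}, arXiv:2403.18574.

\bibitem{Kap} I. Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan Press, 1954.

\bibitem{Kha} L. Khatami, \emph{Commuting Jordan types: a survey}, arXiv:2304.08550.

\bibitem{Kos} T. Ko\v sir, \emph{Jordan types for pairs of commuting nilpotent matrices: A survey}, arXiv:2606.02026.

\bibitem{KO} T. Ko\v sir and P. Oblak, \emph{On pairs of commuting nilpotent matrices}, Transform. Groups 14 (2009), 175--182.

\bibitem{Pan} D.~I. Panyushev, \emph{Two results on centralisers of nilpotent elements}, J. Pure Appl. Algebra 212 (2008), 774--779.

\bibitem{Pre} A. Premet, \emph{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. 154 (2003), 653--683.

\bibitem{Tra} R. Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. (N.S.) 14 (2009), 727--758.

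\end{thebibliography}

\end{document}
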